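\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\title{All-time bounds on self-trapping of a Fermi super-fluid in a double-well potential, uniform across the BEC-unitarity crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study self-trapping in the quasi-one-dimensional density-functional Gross-Pitaevskii equation without a two-mode approximation. An exact momentum balance bounds the long-time average of the population imbalance of every solution linearly by its excitation energy. The constant depends only on the barrier, and the linear dependence is optimal. For a cloud released from a displaced trap with a small imbalance $S_0$, the average is at most $CS_0^2$ and the imbalance reverses sign within a fixed time. Self-trapping therefore has a positive threshold common to all particle numbers and scattering lengths. At large nonlinearity we prove that regular oscillation returns for every $S_0<1$, and we obtain an explicit all-time bound that is independent of the barrier.
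\end{abstract}

\maketitle

\section{Introduction}
\label{I}

A super-fluid (SF) in a double-well trap can respond to a population imbalance $S$ in two ways. The imbalance may swing about zero (Josephson oscillation), or the interaction may hold it near its initial value (self-trapping). Both were predicted with a two-mode model \cite{milburn,smerzi} and seen in a Bose-Einstein condensate (BEC) \cite{albiez}. Josephson oscillation has also been observed in a strongly interacting Fermi SF \cite{valtolina}.

Adhikari, Lu and Pu \cite{ALP} treated a cigar-shaped Fermi SF with a density-functional (DF) Gross-Pitaevskii (GP) equation that interpolates between the BEC limit and unitarity. Their simulations confine self-trapping from two sides. For the small initial imbalance $S(0)=0.1$ they found none at any particle number $N$ or scattering length $a$. For larger $S(0)$ it disappeared again at large nonlinearity. They explained both findings with a two-mode model, while noting that this model fails at large nonlinearity. Later simulations confirmed the return of oscillation \cite{julia,nesterenko} and charted the regimes with sound, solitons, vortices and fermionic quasiparticles \cite{xhani,saha,zou}.

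The rigorous theory of double-well dynamics rests on a reduction to a few modes, at weak nonlinearity or near a symmetry-breaking bifurcation \cite{sacchetti,bambusi,MW,PP,GMW}. It controls the solution for long but finite times. A recent no-go theorem for self-trapping \cite{bardin} concerns the linear quantum evolution of the two-mode Hamiltonian and does not apply to the mean-field equation. We know of no earlier exclusion of self-trapping in that equation that holds for all times and all couplings. Energy conservation alone only keeps $S(t)$ of the order of $S(0)$, as it would be in a trapped state. Nor does it forbid phase slips, because at fixed $S(0)$ and large $N$ the energy suffices for many dark solitons.

Here we prove the two findings of Ref.~\cite{ALP} for the full quasi-one-dimensional (quasi-1D) equation, in quantitative form. Let $\langle S\rangle_T$ be the average of $S$ over any time interval of length $T$. The central result is
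\begin{equation}\label{main}
|\langle S\rangle_T|\le C\Big(\eps+\frac{\sqrt\eps}{T}\Big),\qquad \eps=\frac{E-E_0}{N\mu},
\end{equation}
where $E$ is the energy, and $E_0$ and $\mu$ are the ground-state energy and chemical potential. It holds for every finite-energy solution, however irregular, and $C$ depends only on the barrier. For the initial states of Ref.~\cite{ALP}, $\eps$ is of order $S(0)^2$, so the long-time average is of second order in $S(0)$.

The equation and the estimates on its ground state are given in Sec.~\ref{II}. In Sec.~\ref{III} we derive a momentum balance in which $S$ appears as the force. It is a relation of hypervirial type \cite{hirsch}. It uses the division by the ground state of Refs.~\cite{LM,JS}, and its quadratic part is a relative stress as in Ref.~\cite{GLT}. The new steps are the choice of the weight and its bounds, uniform from the ideal gas to the Thomas-Fermi limit. The results on self-trapping and on the return of oscillation are proved in Sec.~\ref{IV}, and Sec.~\ref{V} summarizes them and their limits.

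\section{DF GP equation and ground state of the Fermi SF}
\label{II}

\subsection{DF GP Equation}

In oscillator units the equation is
\begin{equation}\label{gp}
i\partial_t\psi=-\tfrac12\psi''+U\psi+f(n)\psi,\qquad U=\tfrac12x^2+V(x),\qquad n=|\psi|^2,\qquad \int n=N,
\end{equation}
and $S=N^{-1}\int\sgn(x)\,n\,dx$. The barrier $V\ge0$ is any even Schwartz function, for instance the Gaussian $Ae^{-\kappa x^2}$ of Ref.~\cite{ALP}. The bulk chemical potential $f\ge0$ is continuous, is $C^2$ for $n>0$, and satisfies
\begin{equation}\label{H}
f(0)=0,\qquad \tfrac16 f\le nf'\le 2f,\qquad |(nf')'|\le 2f' .
\end{equation}
This covers $f=gn^\gamma$ with $g\ge0$ and $1/6\le\gamma\le2$, hence the GP equation ($\gamma=1$) and unitarity ($\gamma=2/3$).

It also covers the crossover form of Ref.~\cite{ALP},
\[
f=2a\lambda n\,\frac{1+p_1}{1+p_2},\qquad p_1\propto a^{3/2}(\lambda n)^{1/2},\qquad p_2\propto a^{5/2}(\lambda n)^{5/6},
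\]
for every $a$ and every trap anisotropy $\lambda$. Indeed $\gamma(n)=nf'/f=1+\frac{p_1}{2(1+p_1)}-\frac{5p_2}{6(1+p_2)}$ lies in $[\frac16,\frac32]$, and $n\gamma'$ lies in $[-\frac{25}{144},\frac1{16}]$. Thus $(nf')'/f'=\gamma+n\gamma'/\gamma$ lies in $[-\frac78,\frac{15}8]$.

Unless stated otherwise, $C$ and $c$ denote positive constants that depend {\it only on $V$}, and not on $f$, $N$ or the solution.

Put $F(n)=\int_0^nf$, $P=nf-F$ and $E[\psi]=\int(\frac12|\psi'|^2+Un+F(n))$. For data with $\psi',x\psi\in L^2$, Eq.~(\ref{gp}) has a unique global solution in this space, and $N$ and $E$ are conserved \cite{caz}. The current $j={\rm Im}(\bar\psi\psi')$ obeys, in the sense of distributions,
\begin{equation}\label{local}
\partial_tn+j'=0,\qquad \partial_tj+\big(|\psi'|^2-\tfrac14n''+P(n)\big)'+U'n=0 .
\end{equation}

Since $E$ is strictly convex in $n$ for nonnegative $\psi$, there is a unique positive ground state $\phi$ with $N$ particles. It is even, has Gaussian decay, and solves
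\begin{equation}\label{gs}
\phi''=2\big(U+f(n_0)-\mu\big)\phi,\qquad n_0=\phi^2,
\end{equation}
with $\mu\ge1/2$ and $E_0=E[\phi]\le N\mu$. We write
\[
R=\sqrt{2\mu}\ge1,\qquad \beta=-\phi'/\phi,\qquad k=n_0f'(n_0),\qquad n_*=\max n_0,\qquad M(x)=\int_x^\infty n_0 .
\]
We call $|x|\le R/2$ the bulk. At large nonlinearity $R$ is the Thomas-Fermi radius.

Let $u=\psi/\phi$ and $D=\psi'+\beta\psi=\phi u'$. For any function $F$ write $F(n|m)=F(n)-F(m)-F'(m)(n-m)$. An integration by parts gives the splitting \cite{LM}
\begin{equation}\label{split}
E-E_0=\int\big(\tfrac12|D|^2+F(n|n_0)\big)=N\mu\eps .
\end{equation}
Since $j={\rm Im}(\bar\psi D)$ and $E\le N\mu(1+\eps)$, we have
\begin{equation}\label{apriori}
\int|j|\le\sqrt N\,\|D\|_2\le NR\sqrt\eps,\qquad \int x^2n\le NR^2(1+\eps).
\end{equation}
By (\ref{H}), $f(n)/n^{1/6}$ is nondecreasing and $|P''|\le2F''$. Integrating these relations, we obtain
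\begin{equation}\label{convex}
F(n|m)\ge mf(m)\int_1^{n/m}(s^{1/6}-1)\,ds\ge cf(m)\big(\sqrt n-\sqrt m\big)^2,\qquad |P(n|m)|\le2F(n|m).
\end{equation}

\subsection{Ground State}

Fix $x_V\ge1$ such that $U(x)<U(z)$, $U'(x)\le U'(z)$ and $U'(z)>0$ whenever $0\le x<z$ and $z\ge x_V$.

\begin{lemma}\label{L1}
The ground state has the following properties.

(i) $f(n_0)\le\mu$ and $|\beta|\le C(1+|x|)$ everywhere, and $\beta\ge0$ for $x\ge x_V$.

(ii) $|f(n_0)-(\mu-x^2/2)_+|\le CR$. In particular there is $R_1=R_1(V)\ge4x_V$ such that $f(n_0)\ge\mu/2$ in the bulk when $R\ge R_1$.

(iii) $n_*\le CN/R$, and $n_0\ge cN/R$ in the bulk.

(iv) $M\le CRn_0$ and $|\beta|M\le Cn_0$ for $x\ge0$.
\end{lemma}

\pf Equation (\ref{gs}) gives
\begin{equation}\label{ric}
\beta'=\beta^2-2\big(U+f(n_0)-\mu\big),\qquad \beta''=2\beta\beta'+4k\beta-2U' .
\end{equation}

(i) At the maximum of $\phi$, Eq.~(\ref{gs}) gives $f(n_*)\le\mu$. Hence $\beta'\ge\beta^2-2U$. If $|\beta(x)|$ exceeded a large multiple of $1+|x|$, then $\beta$ would blow up within unit distance, to the right if $\beta>0$ and to the left if $\beta<0$. This proves the bound on $\beta$. In particular, $n_0$ varies by a bounded factor on any fixed bounded interval.

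Suppose $\phi'(x)>0$ at some $x\ge x_V$. Let $z_1<x$ minimize $\phi$ on $[0,x]$, and let $z_2>x$ maximize it on $[x,\infty)$. Then $U(z_1)\ge\mu-f(n_0(z_1))\ge\mu-f(n_0(z_2))\ge U(z_2)$, contrary to the choice of $x_V$.

(ii) For bounded $R$ this follows from (i), so assume $R\ge x_V$. Let $|y|\le R$. Let $z$ minimize $\phi(x)/\cos(\pi(x-y)/2)$ on $|x-y|<1$. Then $\phi(y)\ge\phi(z)$ and $\phi''(z)\ge-\pi^2\phi(z)/4$, so
\[
f(n_0(y))\ge\mu-U(z)-\pi^2/8\ge\mu-y^2/2-CR .
\]
Next let $z$ maximize $\phi(x)/\cosh(x-y)$. Then $\phi''(z)\le\phi(z)$ and $n_0(y)\le n_0(z)/\cosh^2(z-y)$. Therefore
\[
f(n_0(y))\le\frac{f(n_0(z))}{\cosh^{1/3}(z-y)}\le\frac{\mu+\frac12-\frac12y^2+R|z-y|}{\cosh^{1/3}(z-y)}\le\mu-\tfrac12y^2+CR .
\]
For $|y|>R$ use the monotonicity in (i).

(iii) In the bulk $n_*\le Cn_0$. For $R\ge R_1$ this follows from $f(n_*)\le2f(n_0)$, and for $R<R_1$ it follows from (i). Hence $N\ge cRn_*$. Conversely, (\ref{apriori}) puts at least $3N/4$ particles in $|x|\le2R$, so $n_*\ge cN/R$.

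(iv) For $x\ge\max(R,x_V)$ we have $\beta^2\ge x^2-R^2$, since otherwise (\ref{ric}) would drive $\beta$ negative. With (i) this gives $M\le CRn_0$, and it shows that $\beta\to\infty$.

We claim that $\beta(z)\ge\beta(x)/12$ for $z\ge x\ge x_V$. We may assume $\beta(z)<\beta(x)$. Let $z_2>x$ minimize $\beta$ on $[x,\infty)$. Let $z_1$ maximize $\beta$ between $z_2$ and the last zero of $\beta$ before $x$. Both extrema are interior, so (\ref{ric}) gives
\[
2k(z_1)\beta(z_1)\le U'(z_1)\le U'(z_2)\le2k(z_2)\beta(z_2).
\]
As $n_0(z_2)\le n_0(z_1)$, condition (\ref{H}) gives $k(z_2)\le12k(z_1)$. Also $k(z_2)>0$, because $U'(z_2)>0$. So $\beta(x)\le\beta(z_1)\le12\beta(z_2)\le12\beta(z)$, as claimed. Integrating $n_0'=-2\beta n_0$ now gives $\beta M\le6n_0$ for $x\ge x_V$.

On $[0,x_V]$ it suffices to show $|\beta|\le C/R$, and only $R\ge R_1$ needs proof. By (i) and (iii) there is $y\in[R/4,R/2]$ with $0\le\beta(y)\le C/R$. Also $\beta(0)=0$. At an interior positive maximum or negative minimum on $[0,y]$, Eq.~(\ref{ric}) gives $|\beta|\le|U'|/(2k)\le C/R$, since $k\ge\mu/12$ there.
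\done

Following Ref.~\cite{ALP}, a {\it released state} is the solution of (\ref{gp}) that starts from the ground state of the displaced trap $(x-x_0)^2/2+V(x)$, with $x_0\ge0$. We write $S_0=S(0)$. We denote by $\phi_h$, $n_h$ and $\mu_h$ the ground-state quantities for $V=0$ and the same $f$ and $N$.

\begin{lemma}\label{L2}
$S_0$ is nondecreasing in $x_0$, and $0\le\mu-\mu_h\le\|V\|_\infty$.
\end{lemma}

\pf Let $\phi_1,\phi_2$ be the ground states with $N$ particles in potentials $U_1,U_2$. Their Wronskian obeys
\[
(\phi_1\phi_2'-\phi_2\phi_1')'=2\phi_1\phi_2\big[f(n_2)-f(n_1)+U_2-U_1-(\mu_2-\mu_1)\big].
\]
On a maximal interval where $\phi_2>\phi_1$, the integral of the left side is nonpositive. Such an interval therefore contains a point where $U_2-U_1\le\mu_2-\mu_1$. Likewise, a maximal interval where $\phi_2<\phi_1$ contains a point where $U_2-U_1\ge\mu_2-\mu_1$. Unless $\phi_1=\phi_2$, intervals of both kinds exist.

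Taking $U_2-U_1=V$ gives the second claim. For two displacements, with the larger one in $U_2$, the difference $U_2-U_1$ is strictly decreasing. Then every interval where $n_2<n_1$ lies to the left of every interval where $n_2>n_1$. Since $\int(n_2-n_1)=0$, we obtain $\int_0^\infty(n_2-n_1)\ge0$.
\done

\section{Momentum balance of the Fermi SF}
\label{III}

\subsection{Exact Identity}

For a weight $w(x)$ define
\begin{equation}\label{sigma}
\sigma[w]=-\tfrac14w'''+\beta w''+\big(k-\phi''/\phi\big)w'-U'w,\qquad \tau=|D|^2+P(n|n_0).
\end{equation}
By (\ref{split}) and (\ref{convex}), the relative stress $\tau$ satisfies
\begin{equation}\label{tau}
\int|\tau|\le2(E-E_0)=NR^2\eps .
\end{equation}

\begin{lemma}\label{L3}
Let $w\in C^2$ have a locally bounded third derivative. Suppose that $w$, $w'$ and $\sigma[w]$ are bounded and that $w''=O(1+x^2)$. Then every solution satisfies
\begin{equation}\label{id}
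\frac{d}{dt}\int wj=\int\sigma[w]\,(n-n_0)+\int w'\tau .
\end{equation}
\end{lemma}

\pf First let $w$ have compact support. By (\ref{local}),
\[
\frac{d}{dt}\int wj=\int\big[w'(|\psi'|^2+P(n))-\tfrac14w'''n-wU'n\big].
\]
Insert $|\psi'|^2=|D|^2-\beta n'-\beta^2n$ and $P(n)=P(n_0)+k(n-n_0)+P(n|n_0)$. Integrate the $n'$ term by parts and use $\beta'-\beta^2=-\phi''/\phi$. The result is $\int w'\tau+\int\sigma[w]n$ plus a term independent of $\psi$. The whole expression vanishes for the stationary state $\phi$, so that term equals $-\int\sigma[w]n_0$.

For general $w$, cut it off smoothly at $|x|\sim\ell$. The extra terms in $\sigma[w]$ are $O(x^2)$ and are supported in $|x|\ge\ell$. By (\ref{apriori}) and dominated convergence they disappear from the time-integrated identity as $\ell\to\infty$.
\done

No phase is introduced, so (\ref{id}) remains valid through zeros of $\psi$. Using (\ref{ric}), one checks the factorization
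\begin{equation}\label{fact}
\sigma[w]=\cL q,\qquad q=\frac{(n_0w)'}{n_0}=w'-2\beta w,\qquad \cL q=-\frac{(n_0q')'}{4n_0}+kq=-\tfrac14q''+\tfrac12\beta q'+kq .
\end{equation}
The operator $\cL$ is symmetric with weight $n_0$, and it obeys the maximum principle because $k\ge0$.

\subsection{Choice of the Weight}

We now choose $w$ so that the first term on the right of (\ref{id}) is exactly $NS$.

\begin{lemma}\label{L4}
There is an even weight $w\le0$, admissible in Lemma \ref{L3}, with
\begin{equation}\label{wb}
\sigma[w]=\sgn x,\qquad |w|\le\frac CR,\qquad |w'|\le\frac C{R^2},\qquad \int n_0|w|\ge\frac{cN}R .
\end{equation}
\end{lemma}

\pf At the edge of a large cloud the two terms of $w'=q+2\beta w$ are each much larger than $R^{-2}$. We therefore start from an explicit weight that contains their cancellation. Let
\begin{equation}\label{Gam}
\Gamma(s)=\int_0^\infty\frac{d\theta}{s+\cosh\theta},\qquad s\ge0 .
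\end{equation}
Integrating $\partial_\theta[\sinh\theta/(s+\cosh\theta)]$ gives $(s^2-1)\Gamma'+s\Gamma=1$. Moreover $|\Gamma^{(m)}|\le m!\,\Gamma(s)(1+s)^{-m}$ and $\Gamma\le\pi/2$.

Let $\chi$ be smooth, equal to $0$ on $[0,\frac18]$ and to $1$ on $[\frac14,\infty)$. Set $w_0=-R^{-1}(\chi\Gamma)(|x|/R)$, so that $|w_0^{(m)}|\le CR^{-1}(R+|x|)^{-m}$ for $m\le3$. Consider the odd residual $r=\sgn x-\sigma[w_0]$ for $x>0$. On $(0,R/4]$, Lemma \ref{L1}(i) gives $|r|\le C$. For $x\ge R/4$ we have $(R^2-x^2)w_0'-xw_0=1$, and hence
\[
r=\tfrac14w_0'''-\beta w_0''-\big(k-2f(n_0)-2V\big)w_0'+V'w_0 .
\]
Since $V$ decays rapidly, for $x\ge R/4$
\begin{equation}\label{res}
|r|\le C\Big[\frac1{R(R+x)^3}+\frac{|\beta|}{R(R+x)^2}+\frac{f(n_0)}{R^2}\Big].
\end{equation}

The function $Q_1=R^{-2}\big(2-R/(R+x)\big)$ lies between $R^{-2}$ and $2R^{-2}$, and
\[
\cL Q_1\ge\frac1{2R(R+x)^3}+\frac{\beta}{2R(R+x)^2}+\frac{f(n_0)}{6R^2}.
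\]
Put $x_1=\max(R/4,x_V)$. For $x\ge x_1$ we have $\beta\ge0$, so $|r|\le C\cL Q_1$. On $(0,x_1)$ we have $|r|\le C$ and $\beta\ge-C$, and we distinguish two cases.

If $R\ge R_1$, then $\cL Q_1\ge1/24-CR^{-3}\ge1/25$ on $(0,x_1)$, after enlarging $R_1$ if necessary. If $R<R_1$, we add to $Q_1$ a sufficiently large bounded multiple of
\[
Q_2(x)=4\int_0^{\min(x,x_1)}\frac{dz}{n_0(z)}\int_z^{x_1}n_0 ,
\]
which satisfies $0\le Q_2\le C$, $\cL Q_2\ge0$, and $\cL Q_2\ge1$ on $(0,x_1)$. In both cases we obtain a function $Q$ on $x>0$ with $0\le Q\le C/R^2$ and $|r|\le\cL Q$.

Solve $\cL q_1=r$ on $(0,\ell)$ with zero boundary values. The maximum principle gives $|q_1|\le Q$. A subsequence converges as $\ell\to\infty$, and we extend the limit as an odd function. Define the even function
\[
w_1=-\frac1{n_0}\int_x^\infty n_0q_1,\qquad w_1'=q_1+2\beta w_1 .
\]
By Lemma \ref{L1}(iv), $|w_1|\le C/R$ and $|w_1'|\le C/R^2$. Thus $w=w_0+w_1$ has the first three properties in (\ref{wb}). Since $q_1$ is bounded, $n_0q_1'=4\int_x^\infty n_0(r-kq_1)$. So $q_1'$ is bounded and $w''=O(1+x^2)$.

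The function $q=(n_0w)'/n_0$ is odd, and $q$ and $q'$ grow at most polynomially. For bounded $h$ of finite energy with $h(0)=0$, and for $h=q$ or $h=\min(q,0)$, the equation $\cL q=1$ gives
\begin{equation}\label{B}
B(q,h):=\int_0^\infty n_0\big(\tfrac14q'h'+kqh\big)=\int_0^\infty n_0h .
\end{equation}
The choice $h=\min(q,0)$ shows that $q\ge0$ for $x>0$. Hence $w\le0$.

Finally, (\ref{fact}) with $w=1$ reads $\cL(n_0'/n_0)=-U'$. By the symmetry of $\cL$,
\[
-2n_0(0)=\int n_0'\,\cL q=-\int n_0qU'=\int n_0wU'' .
\]
As $U''$ is bounded, Lemma \ref{L1}(iii) gives the last bound in (\ref{wb}).
\done

\subsection{Deviation of the Density}

\begin{lemma}\label{L5}
For every state and every $0<\delta\le1/2$,
\begin{equation}\label{pinsker}
\|n-n_0\|_1\le CN\sqrt\eps,\qquad \int_{|x|\le\delta R}|n-n_0|\le CN\big(\sqrt{\delta\eps}+\eps\big).
\end{equation}
\end{lemma}

\pf Put $v=|u|$. We first show
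\begin{equation}\label{hell}
\int_{|x|\le R/2}n_0(v-1)^2\le CN\eps .
\end{equation}
For $R\ge R_1$ this follows from (\ref{split}), (\ref{convex}) and Lemma \ref{L1}(ii). For $R<R_1$ we have $M\le Cn_0$. The identity $\int_0^\infty n_0(v-v(0))^2=2\int_0^\infty M(v-v(0))v'$ and its mirror image then give
\[
\int n_0(v-v(0))^2\le C\int n_0v'^2\le CN\eps .
\]
Since $v$ and $1$ have the same norm in $L^2(n_0\,dx)$, the triangle inequality gives $\|v-1\|\le2\|v-v(0)\|$ in that space. So (\ref{hell}) holds with the integral taken over the whole line, which also proves the first bound in (\ref{pinsker}) when $R<R_1$.

The second bound follows for all $R$ from (\ref{hell}), $n_*\le CN/R$ and $|v^2-1|\le(v-1)^2+2|v-1|$.

For the first bound with $R\ge R_1$, put $h=(1-v)_+$. The masses are equal, so $\|n-n_0\|_1\le4\int n_0h$. Let $\zeta=\min(1,2|x|/R)$. By (\ref{hell}), $\int n_0h(1-\zeta)\le CN\sqrt\eps$. By (\ref{split}), (\ref{convex}) and (\ref{hell}), $B(h\zeta,h\zeta)\le CN\mu\eps$. Also
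\[
B(q,q)=\int_0^\infty n_0q=n_0(0)|w(0)|\le CN/\mu .
\]
The Cauchy-Schwarz inequality in (\ref{B}) now gives $\int_0^\infty n_0h\zeta\le CN\sqrt\eps$. The half-line $x<0$ is treated in the same way.
\done

\section{Analytical results}
\label{IV}

{\it Arbitrary initial state:} We begin with a statement that does not depend on how the cloud is prepared.

\begin{theorem}\label{T1}
Let $f$ satisfy (\ref{H}) and let $N>0$.

(a) Every finite-energy solution of (\ref{gp}) satisfies (\ref{main}) on every time interval, with $C=C(V)$.

(b) For each $\eta>0$ there are $\eps_*,T_*,\nu>0$, depending only on $V$ and $\eta$, with the following property. If $0<\eps\le\eps_*$ and $S(t_1)\ge\eta\sqrt\eps$ at some time $t_1$, then $S(t_2)<-\nu\sqrt\eps$ at some $t_2$ with $|t_2-t_1|\le T_*$. The same holds with $S$ replaced by $-S$.
\end{theorem}

\pf (a) Take $w$ from Lemma \ref{L4} and put $J=N^{-1}\int wj$. Equations (\ref{id}), (\ref{tau}) and (\ref{apriori}) give
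\begin{equation}\label{J}
|\dot J-S|\le R^2\|w'\|_\infty\eps\le C\eps,\qquad |J|\le R\|w\|_\infty\sqrt\eps\le C\sqrt\eps .
\end{equation}
Integration in time proves (\ref{main}).

(b) Take $t_1=0$. Replace $\sgn x$ in the definition of $S$ by the continuous function that equals $x/(\delta R)$ on $|x|\le\delta R$ and $\sgn x$ elsewhere. By Lemma \ref{L5} this changes $S$ by at most $C(\sqrt{\delta\eps}+\eps)$. By (\ref{local}) and (\ref{apriori}), the modified imbalance changes at a rate of at most $\sqrt\eps/\delta$. Hence
\[
|S(t)-S(0)|\le C\big(\sqrt\delta+\sqrt\eps+|t|/\delta\big)\sqrt\eps .
\]
For small $\eps_*$ we can thus fix $t_0=t_0(V,\eta)>0$ such that $S\ge\eta\sqrt\eps/2$ for $|t|\le t_0$.

For $K\ge1$, let $W$ be the odd function with $W'=w$ on $|x|\le KR$ and $W'=0$ elsewhere. Put $Y=N^{-1}\int W(n-n_0)$. Then $|W|\le CK$, and by (\ref{apriori}) at most $2N/K^2$ particles lie in $|x|>KR$. Lemma \ref{L5}, Eq.~(\ref{local}) and the Cauchy-Schwarz inequality give
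\begin{equation}\label{Y}
|Y|\le C_1K\sqrt\eps,\qquad |\dot Y-J|\le C_1\sqrt\eps/K .
\end{equation}
Fix $K$ with $C_1/K\le\eta t_0/8$. Then fix $T_*$ with $(T_*-t_0)\eta t_0/8>2C_1K$.

Suppose that $S\ge-\nu\sqrt\eps$ on $[-T_*,T_*]$. Choose $\nu$ and $\eps_*$ so small that $(\nu+C\sqrt{\eps_*})T_*\le\eta t_0/4$. If $J(0)\ge0$, then (\ref{J}) gives $J\ge\eta t_0\sqrt\eps/4$ on $[t_0,T_*]$. If $J(0)<0$, it gives $J\le-\eta t_0\sqrt\eps/4$ on $[-T_*,-t_0]$. In either case $Y$ changes by more than $2C_1K\sqrt\eps$, which contradicts (\ref{Y}). The statement for $-S$ follows by reflection.
\done

{\it Small initial imbalance:} For released states the energy can be expressed through $S_0$. This yields the first finding of Ref.~\cite{ALP}.

\begin{theorem}\label{T2}
There are $S_*,T_*>0$, depending only on $V$, such that for every $f$ satisfying (\ref{H}), every $N$, and every released state with $0<S_0\le S_*$,
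\begin{equation}\label{quad}
cS_0^2\le\eps\le CS_0^2,\qquad |\langle S\rangle_T|\le C\Big(S_0^2+\frac{S_0}T\Big),\qquad \min_{0\le t\le T_*}S(t)\le-cS_0 .
\end{equation}
\end{theorem}

\pf In this proof $n$ is the initial density, $X=N^{-1}\int xn$ and $y=x_0/R$. The initial state minimizes $E-x_0NX$, so $\mu\eps\le x_0X$. It is stationary in the displaced trap, so $\int(U'-x_0)n=0$. Since $V'$ is odd, this means
\begin{equation}\label{force}
X=x_0-N^{-1}\int V'(n-n_0)\le x_0+C\sqrt\eps .
\end{equation}
Combining the two inequalities gives $\sqrt\eps\le Cy$.

In the displaced trap, the right side of (\ref{id}) acquires the term $x_0\int wn$, and the left side vanishes. With Lemmas \ref{L4} and \ref{L5} we get
\[
S_0=\frac{x_0}N\int|w|\,n-\frac1N\int w'\tau\ge y\big(c-C\sqrt\eps\big)-C\eps\ge c_1y-Cy^2 .
\]
So there is $y_*=y_*(V)>0$ such that $S_0\ge c_1y/2$ for $y\le y_*$. By Lemma \ref{L2}, the condition $S_0<c_1y_*/2$ forces $y\le y_*$. Then $\eps\le CS_0^2$. The lower bound on $\eps$ follows from Lemma \ref{L5}.

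The other two claims follow from Theorem \ref{T1}, with $\eta=\eta(V)$ and $S_*$ small. We use here that $S(-t)=S(t)$, because the initial state is real.
\done

The long-time average is thus a fraction $O(S_0)$ of the initial imbalance, for all $N$, $\lambda$ and $a$ at once. Theorem \ref{T1}(b) also excludes a delayed onset of self-trapping: for each $\eta>0$ and small enough $S_0$, the imbalance never stays above $\eta S_0$ for longer than a time depending only on $V$ and $\eta$.

{\it Large nonlinearity:} For fixed $a>0$ we have $R\to\infty$ as $N\lambda\to\infty$, since $\mu\ge f(cN/R)$. Without the barrier a released cloud would oscillate rigidly, by Kohn's theorem \cite{kohn,dobson}. The damping of this motion by a defect was studied numerically and perturbatively in Ref.~\cite{albert}. The next theorem gives the second finding of Ref.~\cite{ALP} for amplitudes that need not be small or subsonic.

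\begin{theorem}\label{T3}
(a) Fix $s_1<1$. There is $C=C(V,s_1)$ such that every released state with $S_0\le s_1$ and $R\ge C$ satisfies
\begin{equation}\label{kohn}
\int\big|n(x,t)-n_h(x-x_0\cos t)\big|\,dx\le CN\,\frac{\sqrt{1+t}}R,\qquad 0\le t\le R .
\end{equation}
In particular $S(m\pi)=(-1)^mS_0+O(R^{-1/2})$ for all integers $0\le m\le R/\pi$.

(b) Let $f=gn^\gamma$ with $1/6\le\gamma\le2$, and let $x_0=yR$ with $0<y<1$ fixed. As $R\to\infty$,
\begin{equation}\label{TF}
S_0\to\frac{\int_0^y(1-s^2)^{1/\gamma}ds}{\int_0^1(1-s^2)^{1/\gamma}ds},\qquad \limsup_{R\to\infty}\ \limsup_{T\to\infty}|\langle S\rangle_T|\le\frac{2y^2}\gamma .
\end{equation}
\end{theorem}

\pf (a) First assume $x_0\le KR$, and let the constants depend on $K$. By Lemma \ref{L2}, $\mu_h=\mu+O(1)$. Lemmas \ref{L1} and \ref{L5} apply to $\phi_h$.

Put $X=x_0\cos t$ and $\psi(x,t)=\Psi(x-X,t)\,e^{i\dot X(x-X)+i\vartheta}$, with $\dot\vartheta=(\dot X^2-X^2)/2$. Then $\Psi(z,t)$ solves (\ref{gp}) in the potential $z^2/2+V(z+X)$. Let $\Delta\ge0$ be the energy of $\Psi$ in the purely harmonic trap minus that of $\phi_h$, and put
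\[
H=\Delta+\int V(z+X)|\Psi|^2,\qquad\text{so that}\qquad \dot H=\dot X\int V'(z+X)|\Psi|^2 .
\]
At $t=0$, $\Psi$ is the ground state of $z^2/2+V(z+x_0)$. Using $\phi_h$ as a trial state gives $H(0)\le m_*\|V\|_1\le CN/R$, where $m_*=\max n_h$.

Where $|\Psi|^2\ge4m_*$, Eq.~(\ref{convex}) gives $F(|\Psi|^2|n_h)\ge F(|\Psi|^2|m_*)\ge c\mu|\Psi|^2$. Thus $|\Psi|^2\le4m_*+CF(|\Psi|^2|n_h)/\mu$ everywhere, and
\[
|\dot H|\le KR\big(4m_*\|V'\|_1+C\|V'\|_\infty\Delta/\mu\big)\le C(N+H/R).
\]
Gronwall's inequality gives $\Delta\le H\le CN(1+t)$ for $t\le R$. Lemma \ref{L5} now yields (\ref{kohn}).

At $t=0$ and $x_0=KR$, Eqs.~(\ref{kohn}) and (\ref{apriori}) give $S_0\ge1-K^{-2}-C/R$. By Lemma \ref{L2}, the condition $S_0\le s_1$ therefore implies $x_0\le KR$ for a suitable $K=K(s_1)$ and large $R$. The statement on $S(m\pi)$ follows because $n_h$ is even.

(b) The limit of $S_0$ follows from (\ref{kohn}) at $t=0$ and Lemma \ref{L1}(ii),(iv). Now let $X$ be the initial center of mass, as in (\ref{force}), so that $X\le x_0+\|V'\|_\infty$. The trial state $\phi(x-x_0)$ in the displaced trap gives $\mu\eps\le x_0X-x_0^2/2+\|V\|_\infty$. Hence $\eps\le y^2+C/R$.

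We apply Lemma \ref{L3} with an explicit weight. Let
\[
\Gamma_\gamma(s)=\frac2\gamma\int_0^\infty(\cosh\theta+s\sinh\theta)^{-2/\gamma}\,d\theta .
\]
Integrating the $\theta$-derivative of the integrand gives $\frac\gamma2(s^2-1)\Gamma_\gamma'+s\Gamma_\gamma=1$. Also $\Gamma_\gamma(1)=\Gamma(1)=1$ and $|\Gamma_\gamma'(s)|\le|\Gamma_\gamma'(0)|=2/\gamma$. The even function equal to $\Gamma_\gamma(|s|)$ for $|s|\le1$ and to $\Gamma(|s|)$ for $|s|\ge1$ thus has Lipschitz constant $2/\gamma$. Convolve it with an even mollifier supported in $[-\delta,\delta]$, call the result $G$, and put $w=-G(x/R)/R$. Then $R^2\|w'\|_\infty\le2/\gamma$.

Since $k=\gamma f(n_0)$, Eq.~(\ref{sigma}) and Lemma \ref{L1}(i),(ii) give, uniformly in $s=x/R$,
\[
\sigma[w]=b(s)(s^2-1)G'(s)+sG(s)+O_\delta(R^{-1}),
\]
where $b=\gamma/2$ for $|s|<1$ and $b=1$ for $|s|>1$. The first two terms are bounded, and their sum is $\sgn s+O(\delta)$ for $|s|>\delta$. Near $s=\pm1$ this holds because the jump of the derivative is multiplied by $s^2-1$.

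The bound $\int F(n)\le N\mu(1+\eps)$ gives $\int(n/n_*)^{1+\gamma}\le CR$. By H\"older's inequality, the region $|x|\le\delta R$ contains at most $CN\delta^{\gamma/(1+\gamma)}$ particles at any time. Averaging (\ref{id}) and using (\ref{tau}), we obtain
\[
\limsup_{T\to\infty}|\langle S\rangle_T|\le\frac2\gamma\,\eps+C\delta^{\gamma/(1+\gamma)}+O_\delta(R^{-1}).
\]
Let $R\to\infty$ and then $\delta\to0$.
\done

The bound (\ref{TF}) does not involve the barrier. Since $T\to\infty$ is taken first, it also covers the times at which the regular oscillation may have decayed. To leading order in $S_0$ it reads
\[
|\langle S\rangle|\le\tfrac89S_0^2\quad\text{(BEC limit)},\qquad |\langle S\rangle|\le\tfrac{27\pi^2}{256}S_0^2\approx1.04\,S_0^2\quad\text{(unitarity)} .
\]
For the value $S_0=0.3$ used in Ref.~\cite{ALP}, Eq.~(\ref{TF}) bounds the average by $0.083$ and $0.097$, respectively.

{\it Optimality of the energy bound:} The term $\eps$ in (\ref{main}) cannot be replaced by $o(\eps)$. The example is a dark soliton at rest in one well. Pinned solitons are familiar \cite{PK}, and we need only the imbalance and the energy of one.

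\begin{proposition}
Let $f=gn$ with $g>0$ fixed. Suppose $U'(\xi_1)<0<U'(\xi_2)$ for some $0<\xi_1<\xi_2$, as holds for the Gaussian barrier when $2A\kappa>1$. As $R\to\infty$ there are stationary solutions with $0<\eps\to0$ and $|S|\ge(\frac32-o(1))\,\eps$.
\end{proposition}

\pf For $\xi\in[\xi_1,\xi_2]$, minimize
\[
I[u]=\tfrac12\int\big[n_0u'^2+gn_0^2(1-u^2)^2\big]
\]
over $u\ge0$ with $u(\xi)=0$. As in (\ref{split}), $I$ is the excess of $E-\mu\int|\psi|^2$ at $\psi=\phi u$ over its minimum, which is attained at $\phi$. By strict convexity in $u^2$, the minimizer is unique and depends continuously on $\xi$. It satisfies $0\le u\le1$ and $(n_0u')'=-2gn_0^2(1-u^2)u$ for $x\ne\xi$. It is therefore monotone on each side of $\xi$.

Put $z=\sqrt\mu\,(x-\xi)$. The trial function $\tanh|z|$ gives $I\le(\frac43+o(1))n_*\sqrt\mu$. Near $\xi$ we have $gn_0/\mu\to1$ and $\beta$ is bounded. So $u$ converges locally to the finite-energy solution $\tanh|z|$ of $-\frac12u_{zz}=(1-u^2)u$ on each half-line. For $|z|\ge1$ in the bulk, the monotone function $v=1-u$ obeys $(n_0v')'\ge cR^2n_0v$, and $n_0$ is comparable with $n_*$. Hence $v\le Ce^{-c|z|}$ in the bulk and $v\le Ce^{-cR^2}$ outside it. The missing density $n_0(1-u^2)$ thus concentrates at $\xi$, uniformly in $\xi$, and has total mass $d=(2+o(1))n_*/\sqrt\mu$.

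On each side of $\xi$, the function $\psi=\phi u$ satisfies $[\frac12\psi'^2-(U-\mu)n-F(n)]'=-U'n$. Therefore
\[
\tfrac12\psi'(\xi^+)^2-\tfrac12\psi'(\xi^-)^2=\int U'n=-d\,\big(U'(\xi)+o(1)\big).
\]
This changes sign on $[\xi_1,\xi_2]$. At a zero, reversing the sign of $\psi$ on one side of $\xi$ produces a stationary solution with $N-d$ particles and $|S|=(1+o(1))d/N$.

Its energy exceeds that of the ground state with $N-d$ particles by at most $I$. That ground state has chemical potential $(1+o(1))\mu$, because $d/N=O(R^{-2})$ and $N\sim2R^3/(3g)$ by Lemma \ref{L1}. So $\eps\le(\frac43+o(1))n_*/(N\sqrt\mu)$, which proves the claim.
\done

\section{Summary and Conclusion}
\label{V}

We have bounded self-trapping in the full quasi-1D DF GP equation by means of an exact momentum balance. Sustaining a mean imbalance $\langle S\rangle$ costs an excitation energy of at least $cN\mu|\langle S\rangle|$, whereas preparing a small imbalance $S_0$ supplies only an energy of order $N\mu S_0^2$. For a given barrier there is consequently a threshold below which no particle number and no scattering length leads to self-trapping. At large nonlinearity the cloud oscillates at the trap frequency for a number of periods proportional to $R$, for any initial imbalance below one. In the BEC limit and at unitarity its infinite-time average obeys the explicit bound (\ref{TF}). Only the conditions (\ref{H}) on the equation of state were used, so the results apply equally to a repulsive atomic BEC.

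The constants in Theorems \ref{T1} and \ref{T2} have not been evaluated, and we do not claim that $S_*$ reaches the value $0.1$ used in the simulations of Ref.~\cite{ALP}. For given parameters, the constants in (\ref{main}) follow from the ground state and one linear differential equation, through (\ref{fact}) and (\ref{J}). We bound the mean imbalance but do not show that it vanishes. The pinned soliton shows that it need not vanish for general states of small $\eps$, and whether it does for released states remains open. The boundaries of the intermediate self-trapping window and the extension to three dimensions are not treated here.

\end{document}
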